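\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem*{fernique}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\var}{var}

\title{Persistence of Gaussian stationary processes:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feldheim, Feldheim and Nitzan that bounds the persistence probability of a Gaussian stationary process on $\Z$ or $\R$ in terms of its spectral density. All five upper bounds follow from one elementary estimate for Gaussian orthant probabilities, and both lower bounds from one application of Jensen's inequality.
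\end{abstract}

\section{Introduction}

\subsection{General introduction}

How unlikely is it that a centered Gaussian stationary process (GSP) stays positive throughout a long interval? The question goes back at least to Slepian \cite{Slep}, whose comparison inequality makes non-negatively correlated processes tractable; see Dembo--Mukherjee \cite{DM}. For a covariance that changes sign, exponential bounds were found by Antezana--Buckley--Marzo--Olsen \cite{ABMO} in the case of the sinc kernel. Feldheim--Feldheim \cite{FF} extended them to spectral densities that are bounded above and below near the origin.

Feldheim--Feldheim--Nitzan \cite{FFN} then treated densities that blow up or vanish at the origin, and found decay rates ranging from stretched exponential to doubly exponential. Later work has refined individual regimes. The bound under a spectral gap holds for singular measures too \cite{FFJNN}, a persistence exponent exists when the density has a positive limit at zero \cite{FFMuk}, and exact logarithmic asymptotics are known, in every dimension, when the blow-up is sufficiently regular \cite{FFMui}.

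This paper proves the main theorem of \cite{FFN}, in all of its regimes, by elementary means. Besides basic facts about Gaussian processes, we use the inequalities of Bessel, Jensen and Cauchy--Schwarz, and Fernique's integrability theorem on an interval of length one.

\subsection{Mathematical overview and discussion}

Let $f$ be a centered GSP on $T\in\{\Z,\R\}$, not identically zero. As in \cite{FFN}, paths are assumed to be almost surely continuous. The spectral measure of $f$ is the finite symmetric measure $\rho$ for which
\[
\E[f(0)f(t)]=\int_{T^*}e^{-i\lm t}\,d\rho(\lm),\qquad \Z^*=[-\pi,\pi],\quad \R^*=\R,
\]
and its persistence probability is
\[
P_f(N)=\Pro\big(f>0\text{ on }(0,N]\cap T\big).
\]
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that may depend on $\rho$ but not on $N$.

\begin{thm}[{\cite[Theorem 1.1]{FFN}}]\label{thm:main}
Suppose that $\rho$ has a density $w$. The following hold for all large $N$.
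\begin{enumerate}
\item If $c_1|\lm|^\al\le w(\lm)\le c_2|\lm|^\al$ near $0$, where $\al>-1$ and $c_1,c_2>0$, then
\[
-\log P_f(N)\
\begin{cases}
\asymp N^{1+\al}\log N, & \al<0,\\
\asymp N, & \al=0,\\
\gtrsim N\log N, & \al>0.
\end{cases}
\]
\item If $w$ vanishes near $0$, then $-\log P_f(N)\gtrsim N^2$.
\item If $T=\R$, $w$ vanishes near $0$, and $w(\lm)\ge|\lm|^{-\eta}$ for some $\eta>0$ and all $|\lm|>1$, then $-\log P_f(N)\ge e^{cN}$ for some $c>0$.
\end{enumerate}
\end{thm}

The statement in \cite{FFN} also assumes that $\rho$ has a finite moment of some positive order. We will not need this.

\medskip
The upper bounds of \cite{FFN} are obtained by controlling the supremum of an antiderivative of $f$ through the Dudley and Borell--TIS inequalities. This control is transferred back to $f$ by Chebyshev interpolation (and by splines over $\Z$), and an i.i.d.\ component is extracted using the Bourgain--Tzafriri restricted invertibility theorem. Our main observation is that no i.i.d.\ component is needed. It suffices to find many local averages of $f$, each having a sizeable variance \emph{given the preceding ones}, and these can be chosen greedily. A single inequality, Theorem~\ref{thm:orthant}, then produces every rate in Theorem~\ref{thm:main}, logarithms included. The upper bounds involve no suprema, and $\Z$ and $\R$ are treated together.

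The lower bounds of \cite{FF,FFN} raise a low-frequency component of $f$ and confine the remainder to a strip. This calls for a ball estimate on $[0,N]$, which \cite{FFN} obtains from chaining and the inequalities of Khatri--\v{S}id\'ak and Anderson. (For $\al=0$, Krishna--Krishnapur \cite{KK} give a short argument through Slepian's inequality, but only in discrete time.) We also split off low frequencies, but we leave the remainder unconstrained. Our low-frequency component is a sum of non-negative bumps with independent coefficients, and each coefficient only has to dominate the remainder on its own block.

Several other ingredients are borrowed. Testing persistence against a non-negative linear statistic of small variance appears in \cite{FF} and is described as a general scheme in \cite[Section 3]{FFJNN}. The weight in Section~\ref{sec:gap} is a variant of the ``universal polynomial'' of \cite{FFJNN}, and the variance estimate in Section~\ref{sec:explicit} is that of \cite{FF,FFN}. Successive conditioning is a standard device for small ball probabilities (see \cite{LS}). The greedy choice is the argument behind the Dvoretzky--Rogers lemma \cite{DR}.

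\subsection{Outline of the paper}

Section~\ref{sec:results} divides Theorem~\ref{thm:main} into four propositions and states the orthant inequality. Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:low} and~\ref{sec:up} treat lower and upper bounds, each by proving a general estimate and then choosing its parameters. Section~\ref{sec:orthant}, which can be read on its own, proves the orthant inequality.

\section{Results}\label{sec:results}

From now on $\rho$ may have a singular part, and $w$ is the density of its absolutely continuous part $\rho_{ac}$. Theorem~\ref{thm:main} follows at once from Propositions~\ref{prop:low}--\ref{prop:tiny}, whose conclusions hold for all large $N$.

\subsection{Lower bounds}

\begin{prop}[explicit lower bounds]\label{prop:low}
If $w(\lm)\ge c_1|\lm|^\al$ near $0$, with $c_1>0$ and $-1<\al\le0$, then
\[
-\log P_f(N)\lesssim
\begin{cases}
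N^{1+\al}\log N, & \al<0,\\
N, & \al=0.
\end{cases}
\]
\end{prop}

Beyond Theorem~\ref{thm:main}, \cite{FFN} also contains lower bounds that depend only on the mass $\rho([0,1/N])$. We do not reprove those.

\subsection{Upper bounds}

\begin{prop}[explicit upper bounds]\label{prop:up}
If $\rho_{ac}\ne0$ and $\rho([-x,x])\le bx^{1+\al}$ for all small $x>0$, with $b>0$ and $\al>-1$, then
\[
-\log P_f(N)\gtrsim
\begin{cases}
N^{1+\al}\log N, & \al<0,\\
N, & \al=0,\\
N\log N, & \al>0.
\end{cases}
\]
\end{prop}

\begin{prop}[spectral gap]\label{prop:gap}
If $\rho_{ac}\ne0$ and $\rho([-\delta,\delta])=0$ for some $\delta>0$, then $-\log P_f(N)\gtrsim N^2$.
\end{prop}

\begin{prop}[tiny persistence]\label{prop:tiny}
Let $T=\R$ and $\delta,\eta>0$. If $\rho([-\delta,\delta])=0$ and $w(\lm)\ge\lm^{-\eta}$ for $\lm>1$, then $-\log P_f(N)\ge e^{cN}$ for some $c>0$.
\end{prop}

\subsection{A finite-dimensional result}

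The rates in the last three propositions all come from the function
\[
\Psi(v)=
\begin{cases}
\log(2/v), & 0<v\le1,\\
v^{-1}\log(2v), & v\ge1.
\end{cases}
\]

\begin{thm}[orthant inequality]\label{thm:orthant}
Let $(X_1,\dots,X_n,S)$ be a centered Gaussian vector, and let $\sigma,v>0$ satisfy
\[
\var(X_j\mid X_1,\dots,X_{j-1})\ge\sigma^2\quad(1\le j\le n),
\qquad \var S\le n\sigma^2v.
\]
Then, with a universal constant $c>0$,
\[
\Pro\big(X_1>0,\dots,X_n>0,\ X_1+\dots+X_n\le S\big)\le e^{-cn\Psi(v)}.
\]
\end{thm}

Proposition~\ref{prop:up} corresponds to $n\asymp N$ and $v\asymp N^{-\al}$ (for $\al<1$). A spectral gap makes $v$ exponentially small. If the spectral tail is also heavy, we can instead keep $v$ bounded and make $n$ exponentially large.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}

Since $P_f$ is non-increasing, it suffices to consider integer $N$. Time intervals are always intersected with $T$, and integrals over $\Z$ are sums. We write $|E|$ for Lebesgue measure, $e_t(\lm)=e^{-i\lm t}$, and $\wh\phi(\lm)=\int_T\phi(t)e_t(\lm)\,dt$. For real, bounded, compactly supported $\phi$, Fubini's theorem gives
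\begin{equation}\label{eq:var}
\var\int_T\phi f=\int_{T^*}|\wh\phi|^2\,d\rho .
\end{equation}
For positive $L\in T$, the modulus of $\wh{\ind}_{(0,L]}(\lm)$ is $|\sin(L\lm/2)|/|\lm/2|$ over $\R$ and $|\sin(L\lm/2)|/|\sin(\lm/2)|$ over $\Z$. In both cases
\begin{equation}\label{eq:box}
|\wh{\ind}_{(0,L]}(\lm)|\le\min\{L,\pi/|\lm|\},\qquad\lm\in T^*.
\end{equation}
For $h>0$ and $u\in L^2([-\pi/h,\pi/h])$, Bessel's inequality reads
\begin{equation}\label{eq:bessel}
\sum_{k\in\Z}\Big|\int u\,\overline{e_{kh}}\,d\lm\Big|^2\le\frac{2\pi}{h}\int|u|^2\,d\lm .
\end{equation}
The letters $Z,Z_1,Z_2,\dots$ denote independent standard Gaussians. Integrating the density over $[x,x+1]$ gives
\begin{equation}\label{eq:tail}
\Pro(Z>x)\ge(2\pi)^{-1/2}e^{-(x+1)^2/2}\ge e^{-2-x^2},\qquad x\ge0.
\end{equation}

\subsection{The supremum of a GSP}

\begin{fernique}[Fernique \cite{Fer}]
If $f$ is a centered Gaussian process with almost surely continuous paths on $[0,1]$, then $\E\exp(\ep\sup_{[0,1]}f^2)<\infty$ for some $\ep>0$.
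\end{fernique}

Over $\Z$ the same conclusion is trivial. For $L\in\N$ put $M(L)=\E\sup_{(0,L]}f^2$. Jensen's inequality and stationarity give $e^{\ep M(L)}\le L\,\E\exp(\ep\sup_{[0,1]}f^2)$, so that
\begin{equation}\label{eq:sup}
M(L)\lesssim\log(2L).
\end{equation}

\subsection{Greedy selection}

\begin{lem}\label{lem:greedy}
Let $E\subseteq[-\pi/h,\pi/h]$ have positive measure, and let $J$ be a set of $m$ integers. There are distinct $k_1,\dots,k_n\in J$, with $n\ge mh|E|/(4\pi)$, such that in $L^2(E)$ each $e_{k_jh}$ has squared distance at least $|E|/2$ from the span of $e_{k_1h},\dots,e_{k_{j-1}h}$.
\end{lem}

\begin{proof}
Choose $k_1,k_2,\dots$ with this distance property for as long as possible. Let $u_1,\dots,u_n$ be an orthonormal basis of the final span. Every $e_{kh}$ with $k\in J$ has squared norm $|E|$ and squared distance less than $|E|/2$ from this span. By Pythagoras' theorem and \eqref{eq:bessel},
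\[
\frac{m|E|}{2}\le\sum_{j=1}^n\sum_{k\in J}|\langle u_j,e_{kh}\rangle_{L^2(E)}|^2\le\frac{2\pi n}{h}.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:low}

\begin{thm}[general lower bound]\label{thm:low}
Let $L,n\in\N$, and suppose that $w\ge\nu>0$ on $[-1/L,1/L]$. Then
\[
-\log P_f(nL)\le n\Big(2+\frac{9L\,M(L)}{\nu}\Big).
\]
\end{thm}

\subsection{General lower bound: proof of Theorem~\ref{thm:low}}

Let $u(\lm)=\sqrt{\nu L/(2\pi)}\,(1-L|\lm|)_+$, and consider the Fej\'er kernel
\[
K(t)=\int u\,e_t\,d\lm=\sqrt{\frac{\nu}{2\pi L}}\,\Big(\frac{\sin(t/2L)}{t/2L}\Big)^2 .
\]
It is non-negative everywhere, and at least $\beta:=\frac13\sqrt{\nu/L}$ on $[-L,L]$. Set $g(t)=\sum_{j=1}^nZ_jK(t-jL)$. For a finite sum $Q=\sum_tc_te_t$ with $t\in T$ and $c_t\in\R$, inequality \eqref{eq:bessel} with $h=L$ gives
\[
\var\sum_tc_tg(t)=\sum_{j=1}^n\Big|\int uQ\,\overline{e_{jL}}\,d\lm\Big|^2
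\le\nu\int_{-1/L}^{1/L}|Q|^2\,d\lm\le\int|Q|^2\,d\rho=\var\sum_tc_tf(t).
\]
The covariance of $f$ minus that of $g$ is therefore positive semidefinite. Hence $f\overset d=g+Y$ for a centered Gaussian process $Y$ independent of $(Z_j)$. We may take $Y$ continuous, since $g$ is continuous and $g+Y$, being distributed as $f$, has a continuous modification.

Let $Y_j$ be the supremum of $|Y|$ on the block $((j-1)L,jL]$. Both $Y+g$ and $Y-g$ are distributed as $f$, and $2Y^2\le(Y+g)^2+(Y-g)^2$. Thus $\E Y_j^2\le M(L)$.

Suppose that $\beta Z_j>Y_j$ for all $j\le n$. Then all the terms of $g$ are non-negative, so $g\ge\beta Z_j>|Y|$ on the $j$-th block, and $g+Y>0$ on $(0,nL]$. Conditioning on $Y$, and then using \eqref{eq:tail} and Jensen's inequality, we obtain
\[
P_f(nL)\ge\E\exp\Big(-\sum_{j=1}^n\big(2+Y_j^2/\beta^2\big)\Big)\ge\exp\Big(-n\big(2+M(L)/\beta^2\big)\Big),
\]
which is the required bound. \qed

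\subsection{Explicit lower bounds: proof of Proposition~\ref{prop:low}}

Combine Theorem~\ref{thm:low} with \eqref{eq:sup}. If $\al<0$, take $L=N$, $n=1$ and $\nu=c_1N^{-\al}$. If $\al=0$, take a fixed large $L$, $n=\lceil N/L\rceil$ and $\nu=c_1$. \qed

\section{Upper bounds}\label{sec:up}

If $\rho_{ac}\ne0$, there are $\nu>0$, $q\in\N$ and a set $E$ of positive measure such that
\begin{equation}\label{eq:ac}
w\ge\nu\ \text{ on }E,\qquad E\subseteq[-\pi q,\pi q],\qquad q=1\ \text{ if }T=\Z .
\end{equation}

\begin{thm}[general upper bound]\label{thm:up}
Assume \eqref{eq:ac}. Let $I=(s,s+L]$ with $s\in\Z$ and $L\in\N$, and let $\phi$ be a measurable function on $T$ with $\ind_I\le\phi\le\ind_{(0,N]}$. Then, with a universal constant $c>0$,
\[
-\log P_f(N)\ge cL|E|\,\Psi(v)
\qquad\text{for every positive}\quad
v\ge\frac{32\pi q^2}{\nu|E|^2}\cdot\frac1L\int|\wh\phi|^2\,d\rho .
\]
\end{thm}

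\subsection{General upper bound: proof of Theorem~\ref{thm:up}}

Put $h=1/q$ and cut $I$ into $qL$ blocks $((k-1)h,kh]$, $k\in J$. Let $X_k$ be the integral of $f$ over the block with index $k$. The indicator of this block has Fourier transform $e_{kh}\wh{\ind}_{(-h,0]}$. On $E$ the second factor has modulus at least $h/2$: it equals $1$ over $\Z$, while over $\R$ we have $|\sin(h\lm/2)|/|\lm/2|\ge2h/\pi$ for $|\lm|\le\pi/h$. By \eqref{eq:var}, all real $c_k$ satisfy
\[
\var\sum_{k\in J}c_kX_k\ge\frac{\nu}{4q^2}\int_E\Big|\sum_{k\in J}c_ke_{kh}\Big|^2d\lm .
\]
A Gaussian conditional variance is the least mean square error of a linear predictor. Lemma~\ref{lem:greedy} therefore supplies distinct $k_1,\dots,k_n\in J$ with
\[
n\ge\frac{L|E|}{4\pi},\qquad
\var(X_{k_j}\mid X_{k_1},\dots,X_{k_{j-1}})\ge\sigma^2:=\frac{\nu|E|}{8q^2}.
\]
Let $S=\int_T\phi f$. By \eqref{eq:var} and the assumption on $v$, we have $\var S\le n\sigma^2v$. If $f>0$ on $(0,N]$, then the variables $X_{k_j}$ are positive and their sum is at most $S$. Theorem~\ref{thm:orthant} completes the proof. \qed

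\subsection{Explicit upper bounds: proof of Proposition~\ref{prop:up}}\label{sec:explicit}

We may assume that $\al<1$, since otherwise the hypothesis also holds with $\al=1/2$. As $\rho$ is finite, we may enlarge $b$ so that $\rho([-x,x])\le bx^{1+\al}$ for all $x>0$. Fix $E,\nu,q$ as in \eqref{eq:ac}, and take $I=(0,N]$ and $\phi=\ind_I$. By \eqref{eq:box} and Fubini's theorem,
\[
\int|\wh\phi|^2\,d\rho\le\int\min\Big\{N^2,\frac{\pi^2}{\lm^2}\Big\}\,d\rho(\lm)
=2\pi^2\int_{\pi/N}^\infty\frac{\rho([-x,x])}{x^3}\,dx\lesssim N^{1-\al}.
\]
Theorem~\ref{thm:up} gives $-\log P_f(N)\gtrsim N\Psi(CN^{-\al})$ for a constant $C$. Finally, $\Psi(CN^{-\al})$ is of order $N^\al\log N$ for $\al<0$, of order $1$ for $\al=0$, and of order $\log N$ for $\al>0$. \qed

\subsection{Spectral gap: proof of Proposition~\ref{prop:gap}}\label{sec:gap}

Fix an integer $m\ge e\pi/\delta$, and put $k=\lfloor N/(3m)\rfloor$ and $L=km$, so that $k\asymp L\asymp N$. Define
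\[
\phi=\ind_{(0,2L]}*\big(\tfrac1m\ind_{(0,m]}\big)^{*k}.
\]
The $k$-fold convolution is a probability density on $(0,L]$, and hence $\ind_{(L,2L]}\le\phi\le\ind_{(0,N]}$. By \eqref{eq:box}, $|\wh\phi(\lm)|\le2Le^{-k}$ for all $\lm\in T^*$ with $|\lm|\ge\delta$. Therefore
\begin{equation}\label{eq:gap}
\frac1L\int|\wh\phi|^2\,d\rho\le4Le^{-2k}\rho(T^*)\lesssim e^{-k}.
\end{equation}
With $E,\nu,q$ fixed, Theorem~\ref{thm:up} applies with $v=Ce^{-k}$ and gives $-\log P_f(N)\gtrsim Lk\asymp N^2$. \qed

\subsection{Tiny persistence: proof of Proposition~\ref{prop:tiny}}\label{sec:tiny}

Keep $k$, $L$ and $\phi$ from Section~\ref{sec:gap}, and choose
\[
q=\lceil e^{k/\eta}\rceil,\qquad E=[q,2q],\qquad\nu=(2q)^{-\eta}.
\]
Then \eqref{eq:ac} holds, $|E|=q$ and $1/\nu\lesssim e^k$. By \eqref{eq:gap}, Theorem~\ref{thm:up} applies with a value of $v$ that does not depend on $N$. Thus $-\log P_f(N)\gtrsim Le^{k/\eta}$, and the claim follows since $k\asymp N$. \qed

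\begin{rmk}
The same weight gives the intermediate rates in Propositions 4 and 5 of \cite{FFN}. Drop the gap assumption, let $2\le k\le N/3$, and put $m=\lfloor N/(3k)\rfloor$. Then $L=km\ge N/6$, and \eqref{eq:box} gives
\[
\frac1L\int|\wh\phi|^2\,d\rho\le2N\Big(\frac{6\pi k}{N}\Big)^{2k}\int\lm^{-2k}\,d\rho .
\]
If $\rho_{ac}\neq0$ and the last integral is at most $(N/k)^k$, we may take $v=(Ck/N)^{k/2}$, because $N\le2^kN/k$ and $k-1\ge k/2$. So $-\log P_f(N)\gtrsim Nk\log(N/(Ck))$ for $k\le N/C$. If instead $T=\R$, $\int\lm^{-4}d\rho<\infty$ and $w(\lm)\ge\lm^{-\eta}$ for $\lm>1$, take $k=2$ and $q=\lceil N^{2/\eta}\rceil$, with $E$ and $\nu$ as in Section~\ref{sec:tiny}. Then $v=C/N$ is allowed, and $-\log P_f(N)\gtrsim N^{1+2/\eta}\log N$.
\end{rmk}

\section{Proof of the orthant inequality}\label{sec:orthant}

We prove Theorem~\ref{thm:orthant}. By scaling, assume that $\sigma=1$. For $a>0$ let
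\[
\kappa(a)=\sup_X\,\E\big[e^{-aX}\ind_{\{X>0\}}\big],
\]
where $X$ ranges over Gaussian variables with arbitrary mean and variance at least $1$. The conditional law of $X_j$ given $X_1,\dots,X_{j-1}$ is of this kind. Let $A$ be the event in the theorem. Integrating out $X_n,X_{n-1},\dots,X_1$ in turn, we get
\[
\E\big[e^{-aS}\ind_A\big]\le\E\prod_{j=1}^ne^{-aX_j}\ind_{\{X_j>0\}}\le\kappa(a)^n .
\]
By the Cauchy--Schwarz inequality,
\[
\Pro(A)^2\le\E\big[e^{-aS}\ind_A\big]\,\E\big[e^{aS}\big]\le\big(\kappa(a)\,e^{a^2v/2}\big)^n .
\]
It remains to find $a$ with $\kappa(a)e^{a^2v/2}\le e^{-2c\Psi(v)}$.

\medskip
\noindent\textbf{Case 1: $v\le1$.} The density of $X$ is at most $(2\pi)^{-1/2}$, so $\kappa(a)\le1/(a\sqrt{2\pi})$. For $a=v^{-1/2}$ this yields
\[
\kappa(a)\,e^{a^2v/2}\le\sqrt{ev/(2\pi)}\le\sqrt{v/2}=e^{-\Psi(v)/2}.
\]

\noindent\textbf{Case 2: $v\ge1$.} Since $\Pro(Z>x)\ge(2\pi)^{-1/2}e^{-(x+1)^2/2}$ for $x\ge0$, there is a universal $\ep\in(0,\frac14]$ such that $\Pro(Z>x)\ge2\ep x^2e^{-x^2}$ for all $x\ge0$. Put
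\[
\ell=\sqrt{\log(2v)},\qquad a=\ep\ell/v,\qquad p=a\ell=\ep\Psi(v)\le1 .
\]
If $\E X\le\ell$, then $\Pro(X\le0)\ge\Pro(Z>\ell)\ge p$, and the expectation defining $\kappa(a)$ is at most $1-p$. If $\E X>\ell$, then $X>\ell$ with probability at least $\frac12$, and that expectation is at most $\frac12(1+e^{-p})\le1-p/4$. Hence $\kappa(a)\le e^{-p/4}$. As $a^2v/2=\ep p/2\le p/8$, we conclude that
\[
\kappa(a)\,e^{a^2v/2}\le e^{-p/8}=e^{-\ep\Psi(v)/8}.
\]
The theorem follows with $c=\ep/16$. \qed

\begin{thebibliography}{99}

\bibitem{ABMO} J. Antezana, J. Buckley, J. Marzo and J.-F. Olsen, \emph{Gap probabilities for the cardinal sine}, J. Math. Anal. Appl. 396 (2012), 466--472.

\bibitem{DM} A. Dembo and S. Mukherjee, \emph{Persistence of Gaussian processes: non-summable correlations}, Probab. Theory Related Fields 169 (2017); arXiv:1508.06659.

\bibitem{DR} A. Dvoretzky and C. A. Rogers, \emph{Absolute and unconditional convergence in normed linear spaces}, Proc. Nat. Acad. Sci. USA 36 (1950), 192--197.

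\bibitem{FF} N. Feldheim and O. Feldheim, \emph{Long gaps between sign-changes of Gaussian stationary processes}, Int. Math. Res. Not. 2015, no. 11, 3021--3034.

\bibitem{FFJNN} N. Feldheim, O. Feldheim, B. Jaye, F. Nazarov and S. Nitzan, \emph{On the probability that a stationary Gaussian process with spectral gap remains non-negative on a long interval}, Int. Math. Res. Not. 2020, no. 23, 9210--9227.

\bibitem{FFMui} N. Feldheim, O. Feldheim and S. Muirhead, \emph{Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin}, arXiv:2605.20587 (2026).

\bibitem{FFMuk} N. Feldheim, O. Feldheim and S. Mukherjee, \emph{Persistence and ball exponents for Gaussian stationary processes}, arXiv:2112.04820.

\bibitem{FFN} N. Feldheim, O. Feldheim and S. Nitzan, \emph{Persistence of Gaussian stationary processes: a spectral perspective}, Ann. Probab. 49 (2021), 1067--1096; arXiv:1709.00204.

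\bibitem{Fer} X. Fernique, \emph{Int\'egrabilit\'e des vecteurs gaussiens}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1698--1699.

\bibitem{KK} M. Krishna and M. Krishnapur, \emph{Persistence probabilities in centered, stationary, Gaussian processes in discrete time}, arXiv:1602.00098.

\bibitem{LS} W. V. Li and Q.-M. Shao, \emph{Gaussian processes: inequalities, small ball probabilities and applications}, Handbook of Statistics 19, North-Holland, 2001, 533--597.

\bibitem{Slep} D. Slepian, \emph{The one-sided barrier problem for Gaussian noise}, Bell System Tech. J. 41 (1962), 463--501.

\end{thebibliography}

\end{document}
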